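# Constructing Projective Covers without Choice

Claude

*Autonomous unpublished manuscript*

**Abstract** The presentation axiom says that every set is the image of a projective set. It implies dependent choice (DC), and an old question asks whether, with classical logic, it implies the full axiom of choice. We show that it does not in the theory of well-pointed toposes, in ZF with a class of atoms, or in ZF without Foundation. For toposes we prove more: every consequence of the axiom in higher-order arithmetic is already a theorem of ZF + DC. The covers are built in stages, each generated over the quotients formed at the stage before, in a pattern resembling Fiore, Pitts and Steenkamp's construction of quotient-inductive types. The question is not settled here for ZF itself, with Foundation and no atoms.

## 1 Introduction

In many constructive foundations a set is given by a collection of representatives and an equivalence relation on it. Choices can be made for representatives, but they need not respect the relation. Aczel [1] expressed this situation by the *presentation axiom* (PAx): every set is the image of a *projective* set, that is, one over which all choices can be made. Blass [4] studied the same statement in classical set theory, as the assertion that there are enough projective sets. It gives projective resolutions of modules. It also implies the axiom WISC of weakly initial sets of covers [3], under which infinitary equational theories have initial algebras [7].

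The axiom of choice (AC) implies PAx, and PAx implies DC [4]. The second implication cannot be reversed, since ZF + DC does not even prove WISC [10]. The question whether the first can be reversed goes back to Blass [4]; see also Rathjen [15]. The familiar models of PAx without AC, such as setoid models and exact completions [5], do not answer it, because their logic is intuitionistic.

Those models fix all the representatives first and then form quotients once. Fiore, Pitts and Steenkamp [6] found that this order of construction is what makes infinitary quotient-inductive types appear to need choice. They instead define a sequence, indexed by sizes, in which each stage consists of terms over the *quotients* at earlier stages. Our construction of projective covers has a similar shape. Given a classical universe, with all its quotients and power sets already formed, we generate a projective set from terms labelled by elements of that universe. We then form the quotients and power sets of the new set, and repeat. This leads to two contributions.

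First, we prove that any given set can be provided with a projective cover *without adding a subset to any old set*, and without destroying the projectivity of a given old set (Theorem 1). Iterating this gives well-pointed toposes with enough projectives whose higher-order arithmetic is that of an arbitrary model of ZF + DC (Theorem 2 and Corollary 1). For example, in such toposes PAx is compatible with every set of reals having the Baire property, or being Lebesgue measurable, or being determined.

Secondly, we show that the independence of AC from PAx persists in the presence of full Separation, Replacement and Collection, provided a proper class of atoms is allowed (Theorem 3). This is a shorter argument, based on Krivine's classical realizability models [12].

**The set theory in which we work**

ZFA is classical Zermelo–Fraenkel set theory with atoms and without choice [8]. Except in Theorem 3, the atoms form a set, possibly empty. Models are countable and need not be well-founded. We use the standard theory of forcing and of hereditarily definable sets [9], neither of which needs choice in the ground model. When we choose from non-empty classes, we first cut them down to sets by taking the elements of least rank.

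## 2 Projective sets

**Definition 1.** *A set $P$ is* projective *if every family of non-empty sets indexed by $P$ has a choice function. A* projective cover *of a set $Y$ is a surjection onto $Y$ from a projective set.* PAx *says that every set has a projective cover.*

A set that injects into a projective set is projective. So is the product of two projective sets: for each $p\in P$, choose a choice function on $\{p\}\times P'$. Under DC, the set $\omega$ is projective, and hence so are countable disjoint unions of projective sets. Replacing $P$ by $(P\uplus\omega)^{<\omega}$, we see that under DC every projective set injects into a projective set $P$ that has injections

$$\omega\rightarrowtail P,\qquad P\times P\rightarrowtail P. \tag{1}$$

We also use Blass's principle SVC of *small violations of choice* [4]. It says that there is a set $S$ such that every non-empty set is the image of $S\times\alpha$ for some ordinal $\alpha$.

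**Definition 2.** *An extension $M\subseteq N$ of models of* ZFA *is* full *if $M$ is a transitive class of $N$, and every set of $N$ whose elements all lie in $M$ belongs to $M$.*

A full extension therefore preserves power sets and function sets, and has the same pure sets. The following three theorems are proved in Section 4.

**Theorem 1.** *Let $M$ be a model of* ZFA + DC + SVC*. Let $P\in M$ be projective and let $Y\in M$ be non-empty. Then $M$ has a full extension satisfying* ZFA + DC + SVC *in which there are a projective set $Q$, an injection $P\rightarrowtail Q$ and a surjection $Q\twoheadrightarrow Y$.*

Write $\mathsf{TP}$ for the first-order theory of well-pointed toposes with a natural number object and enough projectives. This is Lawvere's elementary theory of the category of sets with AC weakened to PAx. Its logic is classical.

**Theorem 2.** *For every model $M$ of* ZF + DC + SVC *there is a model of $\mathsf{TP}$ whose natural numbers, and their iterated products and power sets, are those of $M$.*

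**Corollary 1.** *Every sentence of higher-order arithmetic provable in $\mathsf{TP}$ is provable in* ZF + DC*.*

*Proof.* Take a model of ZF + DC in which the sentence is false, and pass to its inner model $L(V_{\omega+\omega+1})$. This has the same higher-order arithmetic. Its universe is a definable image of $V_{\omega+\omega+1}\times\mathrm{Ord}$, so it satisfies SVC. It satisfies DC by the usual argument for $L(\mathbb R)$: minimise the ordinal at each step, and note that every $\omega$-sequence in $V_{\omega+\omega+1}$ is coded by an element of that set. Now apply Theorem 2. □

Thus $\mathsf{TP}$ is consistent with each of the following:

- every set of reals has the Baire property, if ZF is consistent [17];
- every set of reals is Lebesgue measurable, if ZFC with an inaccessible cardinal is consistent [18];
- the axiom of determinacy, if it is consistent with ZF [11].

By the first of these, $\mathsf{TP}$ does not prove that $\mathbb R$ can be well-ordered, or that $\omega$ carries a non-principal ultrafilter, or that families of pairs have choice functions.

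**Theorem 3.** *If* ZF *is consistent, then so is* ZFA *with a proper class of atoms and the Collection scheme, together with* PAx *and the statement that $\mathbb R$ cannot be well-ordered. The same holds for* ZF *without Foundation in place of* ZFA*.*

*Remark 1 (There is no stationary stage).* In [6] the desired object is the value of a sequence at a size where it becomes stationary. Here we must take the union of the sequence, because PAx and SVC together imply AC. Indeed, PAx lets us take the witness $S$ for SVC to be projective. Given a non-empty set $Y$, take a surjection $F:S\times\alpha\to Y^S$. Each set $W_s=\{F(s,\xi)(s)\mid\xi<\alpha\}$ is well-orderable. If none of them is $Y$, we can choose $f(s)\in Y\setminus W_s$ for all $s$, and then $f$ is not in the image of $F$.

## 3 Theories and free extensions

The set $Q$ of Theorem 1 will be a quotient of a set of closed terms. This section describes the approximations from which it is assembled. We work in ZFA + DC, with a fixed non-empty set $S$ and a fixed projective set $P$ satisfying (1).

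Call a set *small* if it injects into $P$. Small sets are projective. A disjoint union of small sets over a small index set is small, since we can choose the injections. In particular, the union of an increasing $\omega$-chain of small sets is small.

A *signature* $L$ is a small set of operation symbols of finite arity. An *$L$-structure* is a small set $B$, possibly empty, with an interpretation of these symbols and a *labelling* $B\to S$. Substructures and isomorphisms must respect labels. We write $B|L$ for a reduct. The *core* of $B$ is the substructure generated by $\varnothing$.

**Definition 3.** *A* theory $T$ *is a signature together with a non-empty, isomorphism-closed class of structures for it, called its* models*, such that*

- *a structure is a model if and only if all its finitely generated substructures are;*
- *all models have isomorphic cores.*

A theory is coded by the set of its models with carrier contained in $P$. Its models are closed under substructures and under unions of $\omega$-chains. We write $L,L',L_i,\dots$ for the signatures of $T,T',T_i,\dots$.

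**Definition 4.** *Suppose $L\subseteq L'$ and $B$ is a $T$-model. A* $T'$-patchwork *on $B$ is a non-empty set $\mathcal K$ of $T'$-models such that*

- *$K|L$ is a substructure of $B$ for each $K\in\mathcal K$;*
- *any two members of $\mathcal K$ give the same value to each operation at each tuple that lies in both, including the empty tuple.*

*A* completion *of $\mathcal K$ is a $T'$-model $C$ that has every $K\in\mathcal K$ as a substructure, and such that $B$ is a substructure of $C|L$.*

*We call $T'$ a* free extension *of $T$, written $T\le T'$, if $L\subseteq L'$, reducts of $T'$-models are $T$-models, and every $T'$-patchwork on a $T$-model has a completion.*

The relation $\le$ is reflexive. It is also transitive. If $T\le T'\le T''$ and $\mathcal K$ is a $T''$-patchwork on a $T$-model, first complete the $L'$-reducts of its members to a $T'$-model $C$, and then complete $\mathcal K$ as a patchwork on $C$.

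Let $T_\varnothing$ be the theory with empty signature whose models are all the small labelled sets. A theory $T$ is *admissible* if $T_\varnothing\le T$. Free extensions of admissible theories are admissible.

*Example 1 (Naming an element).* The *type* of an element $b$ of a structure records the equations between unary terms that hold at $b$, and the label of the value of each such term. It determines the substructure generated by $b$ up to isomorphism. The types occurring in $T$-models form a set $\mathsf{Tp}(T)$.

For $y\in\mathsf{Tp}(T)$, let $T(y)$ have one new constant $c$. Its models are the pairs $(B,b)$ with $B$ a $T$-model and $b\in B$ of type $y$. Then $T\le T(y)$, because a patchwork on $B$ determines the value $b$ of $c$, and $(B,b)$ completes it.

*Example 2 (Abbreviations).* Extend $T$ by a small set of symbols, each required to agree with some $L$-term. This extension is free: a patchwork on $B$ is completed by the unique expansion of $B$.

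*Example 3 (A copy of $P$).* Take constants $c_p$ for $p\in P$, required to be distinct and to have one fixed label. This theory is admissible, because a patchwork determines the values of all the constants.

**Lemma 1.** *Let $T$ be admissible and let $B$ be a $T$-model.*

1. *Let $(C_i)$ be a non-empty small family of $T$-models that contain $B$ as a substructure and are pairwise disjoint outside $B$. Then some $T$-model contains every $C_i$ as a substructure.*
2. *For each $s\in S$, the model $B$ extends to a $T$-model with an element labelled $s$.*
3. *If $T\le T'$, then $B$ extends to the reduct of a $T'$-model.*

*Proof.* For (1), the $C_i$ form a $T$-patchwork on the small labelled set $\bigcup_iC_i$, and we complete it. For (2), complete the patchwork $\{B\}$ on $B\uplus\{*\}$, where $*$ is labelled $s$.

For (3), take any $T'$-model $C$. The cores of $B$ and $C|L$ are isomorphic, so we may assume that they are equal and that $B$ and $C$ have no other element in common. By (1), some $T$-model contains both $B$ and $C|L$. Complete the patchwork $\{C\}$ on it. □

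**Lemma 2.** *Let $T$ be admissible.*

1. *If $T\le T_1$, $T\le T_2$ and $L_1\cap L_2=L$, then $T_1$ and $T_2$ have a common free extension.*
2. *If $T\le T_0\le T_1\le\cdots$, then the $T_n$ have a common free extension with signature $\bigcup_nL_n$.*

*Proof.* (1) Suppose $B_0$ is a $T_1$-model and $C_0$ is a $T_2$-model with $B_0|L\subseteq C_0|L$. Using DC, let $B_{n+1}$ complete the patchwork $\{B_n\}$ on $C_n|L$, and let $C_{n+1}$ complete $\{C_n\}$ on $B_{n+1}|L$. The two chains have the same union. It is an $(L_1\cup L_2)$-structure whose reducts are models of $T_1$ and $T_2$, extending $B_0$ and $C_0$ respectively.

By Lemma 1(3), a pair $B_0,C_0$ as above exists. Hence there is a structure whose two reducts are models of $T_1$ and $T_2$. Fix one, and let $T_3$ consist of all such structures whose core is isomorphic to its core. This is a theory.

Now let $\mathcal K$ be a $T_3$-patchwork on a $T_1$-model $B_0$. Let $C_0$ complete the patchwork of $L_2$-reducts on $B_0|L$, and form the union as above. It contains each member of $\mathcal K$ as a substructure, so it has the required core and completes $\mathcal K$. Thus $T_1\le T_3$, and by symmetry $T_2\le T_3$.

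(2) By Lemma 1(3) and DC there are $T_n$-models $B_n$ with $B_n\subseteq B_{n+1}|L_n$. Every $L_n$-reduct of their union is a $T_n$-model. Let $T_\omega$ consist of all structures with this property. Their cores are isomorphic, since each equation between closed terms, and the label of each closed term, is decided by some $T_n$.

Given a $T_\omega$-patchwork on a $T_n$-model, complete its reducts successively for $T_{n+1},T_{n+2},\dots$ and take the union. This shows that $T_n\le T_\omega$. □

### 3.1 One extension for each element

To make a choice for every element of $Q$ at once, we need a single theory that carries out a different free extension at each element. Fix the following data:

- an admissible theory $T$, a signature $\Sigma\supseteq L$, and a constant $c\in\Sigma\setminus L$;
- a set $D\subseteq\mathsf{Tp}(T)\times S$ whose first projection is onto $\mathsf{Tp}(T)$;
- for each $(y,s)\in D$, a theory $U_{y,s}\ge T(y)$ with signature contained in $\Sigma$.

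Let $L^*$ extend $L$ by a unary symbol $e$ and, for each $n$-ary $f\in\Sigma\setminus(L\cup\{c\})$, a symbol $f^*$ of arity $n+1$. For an element $a$ of an $L^*$-structure $C$, put

$$d(a)=(\text{the type of }a\text{ in }C|L,\ \text{the label of }e(a)). \tag{2}$$

When $d(a)\in D$, the *slice* $C[a]$ is the expansion of $C|L$ to the signature of $U_{d(a)}$ given by

$$c=a,\qquad f(\vec b)=f^*(a,\vec b). \tag{3}$$

Call $C$ *good* if $C|L$ is a $T$-model and, for every $a\in C$:

- $d(a)\in D$, and $C[a]$ is a $U_{d(a)}$-model;
- $f^*(a,\vec b)=a$ for all $\vec b$, whenever $f$ is not in the signature of $U_{d(a)}$.

A structure is good exactly when its finitely generated substructures are. This is because a finite tuple of $C[a]$ lies in the substructure generated by that tuple and $a$.

There is a circularity in building a good structure. Making the slice at one element total creates new elements. These need slices of their own, and all the other slices must be extended to them. We resolve this by alternating two steps (compare [6]). We extend the operations over a stage that has already been glued together, and then glue the results to form the next stage.

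An *approximation* consists of a $T$-model $B$, a subset $A\subseteq B$, a function $e:A\to B$ with $d(a)\in D$ for $a\in A$, and for each $a\in A$ a $U_{d(a)}$-patchwork $\mathcal K_a$ on $(B,a)$. A good structure $C$ *realizes* it if $B\subseteq C|L$, the operation $e$ of $C$ extends the given function, and each member of $\mathcal K_a$ is a substructure of $C[a]$.

**Lemma 3.** *Every approximation is realized by a good structure.*

*Proof.* By Lemma 1(2) we may assume that $B$ is non-empty. We build a sequence of approximations with underlying models $B=B_0\subseteq B_1\subseteq\cdots$. Given the $n$th, we find for each $a\in B_n$ a model $C^n_a$ as follows.

- If $e(a)$ is defined, let $C^n_a$ be a completion of $\mathcal K_a$.
- Otherwise, let $y$ be the type of $a$ and take $s$ with $(y,s)\in D$. By Lemma 1(2), extend $B_n$ to a model with an element labelled $s$, and let $e(a)$ be that element. By Lemma 1(3) for $T(y)\le U_{y,s}$, extend further to a $U_{y,s}$-model $C^n_a$ in which $c$ denotes $a$.

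Since $B_n$ is small, it is projective, so these choices can be made for all $a$ together. Renaming elements, we may assume that the $C^n_a$ are pairwise disjoint outside $B_n$. By Lemma 1(1), some $T$-model $B_{n+1}$ contains all their $L$-reducts. The next approximation consists of $B_{n+1}$, the subset $B_n$, the extended function $e$, and the patchworks $\mathcal K_a=\{C^n_a\}$.

Use DC to obtain the whole sequence, and let $C=\bigcup_nB_n$. For $a\in B_k$, the models $C^n_a$ with $n\ge k$ form a chain, and $B_n\subseteq C^n_a|L\subseteq B_{n+1}$. Their union is therefore a $U_{d(a)}$-model with carrier $C$. Use it to define $f^*(a,-)$ for $f$ in the signature of $U_{d(a)}$, and give the remaining $f^*(a,-)$ the constant value $a$. The resulting structure is good and realizes the original approximation. □

**Proposition 1.** *There is a theory $T^*$ with signature $L^*$, all of whose models are good, with the following properties.*

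1. *$T\le T^*$.*
2. *Let $T^*\le T'$ and let $t$ be a closed term of $T'$. Then $d(t)$ has the same value in all $T'$-models. Put $U=U_{d(t)}$, with its symbols outside $L$ renamed apart from $L'$. Let $T''$ extend $T'$ by the abbreviations (3) with $a=t$. Then $U\le T''$.*

*Proof.* Lemma 3, with $A=\varnothing$, gives a good structure. Let the models of $T^*$ be the good structures whose core is isomorphic to its core.

(1) A $T^*$-patchwork $\mathcal K$ on a $T$-model $B$ determines an approximation. Take $A$ to be the union of the members of $\mathcal K$, read $e$ off from them, and put

$$\mathcal K_a=\{K[a]\mid a\in K\in\mathcal K\}.$$

Any good structure realizing this approximation contains each $K\in\mathcal K$ as an $L^*$-substructure. It therefore has the required core and completes $\mathcal K$.

(2) The value $d(t)$ is determined by the core of a $T'$-model. The reduct of a $T''$-model to the signature of $U$ is its slice at $t$, and so is a $U$-model.

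Let $\mathcal K$ be a $T''$-patchwork on a $U$-model $B$, and let $b$ be the value of $c$ in $B$. Then $t$ denotes $b$ in every member of $\mathcal K$. The $L^*$-reducts of these members form a $T^*$-patchwork on $B|L$, and hence give an approximation as in (1). Every member of $\mathcal K_b$ is a substructure of $B$. Replace $\mathcal K_b$ by $\{B\}$, and let $C$ realize the modified approximation.

Then $C$ also realizes the unmodified approximation. So it is a $T^*$-model containing the $L^*$-reducts of the members of $\mathcal K$, and in addition $B\subseteq C[b]$. The $L'$-reducts of the members of $\mathcal K$ form a $T'$-patchwork on $C$. Complete it, and expand the result by the abbreviations. We obtain a $T''$-model that contains every member of $\mathcal K$ and whose slice at $b$ contains $B$. This is the required completion. □

Part (2) says that a slice has the same freedom to be extended as $U$ itself. It is what will allow us to treat the slices of the generic structure as generic.

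## 4 Construction of projective covers

One might try to make a set $Q$ projective by adjoining a choice function for every family indexed by $Q$. But the new functions define new families. The diagonal argument of Remark 1 also shows that, unless AC holds, no single parameter can enumerate all the functions that are needed by elements of $Q$ and ordinals. We therefore keep the operations on $Q$ in an unordered collection, and let each set depend on only one theory's worth of them. Proposition 1 will show that the choices needed over one such theory can be made over another.

### 4.1 One stage

Let $M$, $P$ and $Y$ be as in Theorem 1. Enlarge $P$ so that (1) holds, and choose a witness $S$ for SVC that contains $Y$. It suffices to obtain a surjection $Q\twoheadrightarrow S$. We apply Section 3 inside $M$.

Let $\Sigma=\omega\times P\times\omega$, where $(k,p,n)$ is a symbol of arity $n$ in *block* $k$. Let $\mathbb P$ be the set of admissible theories whose signatures lie in finitely many blocks. We force with $\mathbb P$, taking free extensions to be stronger conditions. The weakest condition is $T_\varnothing$.

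Let $\mathcal G$ be the group in $M$ of arity-preserving permutations of $\Sigma$ that move symbols in only finitely many blocks. It acts on $\mathbb P$ by renaming. We use two facts about renaming.

- Any free extension of $T\in\mathbb P$ can be renamed into $\mathbb P$, keeping $L$ fixed. Put its new symbols into an unused block.
- Any arity-preserving bijection between signatures that lie in finitely many blocks extends to an element of $\mathcal G$. Exchange the first signature with a copy in unused blocks, and then exchange that copy with the second.

Let $G$ be $\mathbb P$-generic over $M$. Define $Q$ to be the set of closed terms of theories in $G$, two terms being identified when they are equal in the models of some member of $G$. It inherits a labelling and all the operations of these theories. For $T\in G$, write $Q_T$ for $Q$ with its labelling and the operations in $L$, and put

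$$x_T=(T,Q_T),\qquad X=\{\sigma x_T\mid T\in G,\ \sigma\in\mathcal G\}. \tag{4}$$

Here $\sigma x_T$ has first component $\sigma T$, has the same labelled carrier $Q$, and interprets $\sigma f$ as $Q_T$ interprets $f$. We extend the notation for reducts and slices to these structures, although $Q$ need not be small. Every finitely generated substructure of $Q_T$ is isomorphic to a $T$-model in $M$, since it lies in a copy of the core of some $T'\ge T$ in $G$.

In $M[G]$, form the cumulative hierarchy $W$ over the atoms of $M$ together with a new atom for each element of $Q$. We identify $Q$ with this set of new atoms. Call an element of $W$ *definable* if it is definable in $(W,M)$ from $X$ and finitely many elements of $M\cup X$. Let $N$ be the class of hereditarily definable elements. By the usual argument for HOD, it is a model of ZFA. It contains $M$, $Q$ and $X$.

Since $G$ is directed, finitely many elements of $X$ can be defined from a single $x_T$ and elements of $M$. By reflection there is therefore a class function $\mathsf{val}$, defined uniformly from $X$, such that the definable elements are exactly those of the form

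$$\mathsf{val}(m,x_T)\qquad(m\in M,\ T\in G). \tag{5}$$

The element $m$ codes a rank, a formula and a parameter. After changing $m$, we may replace $T$ by any stronger member of $G$.

For a formula $\varphi(x)$ of $(W,M)$ with parameters in $M\cup\{X\}$, we say that $T$ *forces* $\varphi$ if $\varphi(x_T)$ holds whenever $T\in G$. This relation is definable in $M$.

**Lemma 4.** *Every $T\in\mathbb P$ forces $\varphi$ or forces $\neg\varphi$. If $x\in X$ has first component $T$, then $\varphi(x)$ holds if and only if $T$ forces $\varphi$.*

*Proof.* For $\sigma\in\mathcal G$, the filter $\sigma G$ is generic and $M[\sigma G]=M[G]$. Renaming closed terms gives a bijection $Q^G\to Q^{\sigma G}$. It extends to an isomorphism $W^G\cong W^{\sigma G}$ that fixes $M$ and satisfies

$$\sigma x^G_T\mapsto x^{\sigma G}_{\sigma T},\qquad X^G\mapsto X^{\sigma G}. \tag{6}$$

Suppose two conditions $T_1,T_2\ge T$ decide the statement $\varphi(x_T)$ in opposite ways. Choose $\sigma$ fixing $L$ pointwise with $\sigma L_1\cap L_2=L$. By (6), $\sigma T_1$ decides the statement as $T_1$ does. But $\sigma T_1$ and $T_2$ are compatible by Lemma 2(1), a contradiction. This proves the first assertion.

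For the second, write $x=\sigma x^G_{T_0}$ with $T_0\in G$. Then $T=\sigma T_0$ belongs to $\sigma G$, and (6) carries $x$ to $x^{\sigma G}_T$. □

In particular, to prove that $T$ forces $\varphi$, it is enough to find one generic filter containing $T$ for which $\varphi(x_T)$ holds.

**Lemma 5.** *$N$ is a full extension of $M$ and satisfies* SVC *and* DC*. In $N$, the set $P$ injects into $Q$ and the labelling $Q\to S$ is surjective.*

*Proof.* Suppose all elements of $Z=\mathsf{val}(m,x_T)$ lie in $M$. By Lemma 4, $Z$ consists of those $z\in M$ for which $T$ forces $z\in\mathsf{val}(m,x)$. These have bounded rank, so $Z\in M$. Thus the extension is full.

By (5) and Collection, every set of $N$ is the image under $\mathsf{val}$ of a subset of $V^M_\alpha\times X$ for some $\alpha$. This surjection is hereditarily definable. Hence $S\times X$ witnesses SVC in $N$.

The theory of Example 3 forces that $P$ injects into $Q$ in $N$. The theory of a single constant labelled $s$ forces that some element of $Q$ has label $s$. By Lemma 4, $T_\varnothing$ forces both statements.

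For DC, suppose $T$ forces that $\mathsf{val}(m,x)$ is a pair $(Z,R)\in N$, where $Z$ is non-empty and every element of $Z$ has an $R$-successor in $Z$. Using (5), Lemma 4 and DC in $M$, choose $T\le T_0\le T_1\le\cdots$ in $\mathbb P$ and elements $m_n\in M$ such that $T_n$ forces $\mathsf{val}(m_n,x)\in Z$, and $T_{n+1}$ forces

$$\mathsf{val}(m_n,x|L_n)\mathrel R\mathsf{val}(m_{n+1},x).$$

Here $x|L_n$ is given first component $T_n$, and $(Z,R)$ is computed from $x|L$.

Take $T_\omega$ from Lemma 2(2), and a renaming $\rho$ fixing $L$ such that $\rho T_\omega\in\mathbb P$. Suppose $\rho T_\omega\in G$. Each restriction of $\rho$ to $L_n$ extends to an element of $\mathcal G$, so $x_n=\rho^{-1}x_{\rho T_n}$ belongs to $X$. Each $x_n$ is a reduct of $x_{n+1}$ and has $x_T$ as a reduct. By Lemma 4, $n\mapsto\mathsf{val}(m_n,x_n)$ is an $R$-chain. It is definable from $x_{\rho T_\omega}$, so it lies in $N$. Hence $T$ forces that $N$ contains an $R$-chain. □

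**Proposition 2.** *$Q$ is projective in $N$.*

*Proof.* Suppose $T$ forces that $\mathsf{val}(m,x)$ is a family $(Z_q)_{q\in Q}$ of non-empty sets, belonging to $N$. Fix a constant $c\in\Sigma\setminus L$.

For each $y\in\mathsf{Tp}(T)$ there are $U\ge T(y)$ in $\mathbb P$ and $m'\in M$ such that

$$U\text{ forces }\mathsf{val}(m',x)\in Z_c, \tag{7}$$

where the family is computed from $x|L$ and $c$ is interpreted in $x$. To see this, take a generic filter containing $T(y)$, write an element of $Z_c$ in the form (5), and apply Lemma 4.

We cannot choose one such pair $(U,m')$ for each $y$ in $M$. However, Collection and SVC give a function $F$ on some $S\times\alpha$ whose image contains a suitable pair for every $y$. Let $D$ consist of those $(y,s)$ for which some $F(s,\xi)$ is suitable for $y$. Let $(U_{y,s},m_{y,s})$ be $F(s,\xi)$ for the least such $\xi$.

Apply Proposition 1 to these data, and rename $T^*$ into $\mathbb P$, keeping $L$ fixed. Let $G$ be generic with $T^*\in G$. We claim that for every $q\in Q$ the pair

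$$x[q]=(U_{d(q)},\,Q_{T^*}[q])$$

belongs to $X$.

Represent $q$ by a closed term $t$ of some $T'_0\ge T^*$ in $G$. For any condition $T'\ge T'_0$, choose $\sigma\in\mathcal G$ that fixes $L$ and moves the other symbols of $U_{d(q)}$ away from $L'$. Form $T''$ as in Proposition 1(2). Then $T'\le T''$ by Example 2, and $\sigma U_{d(q)}\le T''$ by the proposition. By genericity, some such $T''$ lies in $G$. Therefore $\sigma U_{d(q)}\in G$, and the abbreviations defining $T''$ give

$$x[q]=\sigma^{-1}x_{\sigma U_{d(q)}}.$$

This proves the claim.

The $L$-reduct of $x[q]$ is $x_T$, and $x[q]$ interprets $c$ as $q$. So (7) and Lemma 4 give

$$\mathsf{val}(m_{d(q)},x[q])\in Z_q.$$

This defines a choice function from $X$, $x_{T^*}$ and elements of $M$, so that function belongs to $N$. By Lemma 4, $T$ forces that the family has a choice function in $N$. □

Lemma 5 and Proposition 2 complete the proof of Theorem 1.

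### 4.2 The sequence of stages

*Proof of Theorem 2.* Put $M_0=M$ and $P_0=\omega$. Given $M_n$ and a set $P_n$ projective in it, Theorem 1 provides a full extension $M_{n+1}$, a set $P_{n+1}$ projective in that extension, and maps

$$P_n\rightarrowtail P_{n+1}\twoheadrightarrow\mathcal P(P_n). \tag{8}$$

By fullness, power sets and function sets never change after the stage at which they are formed. Moreover $P_n$ is projective in every later $M_k$, since it injects into $P_k$.

Let $\mathcal E$ be the category whose objects are the sets that, in some $M_n$, are images of subsets of $P_n$. Its morphisms are all the functions between these sets in $\bigcup_nM_n$.

The objects include $\omega$ and are closed under subsets and images. If $Z$ is an image of a subset of $P_n$, then $\mathcal P(Z)$ injects into $\mathcal P(P_n)$, and so is an object by (8). The objects are closed under binary products because $P_n\times P_n\subseteq\mathcal P(\mathcal P(P_n))$. Thus $\mathcal E$ is a well-pointed topos with a natural number object, and its products and power objects are those of the models $M_n$. On the sets generated from $\omega$, they agree with those of $M$.

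Finally, each object is an image of a subset of some $P_n$. That subset is projective in all sufficiently late $M_k$, so every epimorphism onto it in $\mathcal E$ splits. □

### 4.3 Replacement and Collection

The topos $\mathcal E$ need not satisfy any form of Replacement. For Theorem 3 we use a different source of projective sets, namely the following result about set theory without extensionality.

**Theorem (Krivine [12]).** *If* ZF *is consistent, then there is a structure $\mathcal N$ with a binary relation $\varepsilon$ and an injective pairing operation $\langle-,-\rangle$ that has the following properties.*

1. *The relation $\varepsilon$ satisfies Pairing, Union and Infinity, and the schemes of Separation, Collection and $\varepsilon$-induction. For every $a$ there is a $b$ such that, for every $x$, some $y\mathrel\varepsilon b$ has as members exactly the common members of $a$ and $x$.*
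2. *(Non-extensional choice.) Every set of pairs includes a set of pairs with the same domain that is single-valued with respect to the identity of $\mathcal N$.*
3. *The extensional quotient of $\mathcal N$ is a model of* ZF *in which $\mathbb R$ cannot be well-ordered.*

Passing to the extensional quotient loses the choice functions in (2). We retain them by keeping a copy of every object of $\mathcal N$ as an atom.

*Proof of Theorem 3.* Fix distinct objects $0$ and $1$ of $\mathcal N$. Call $\langle1,a\rangle$ a *set code*, and call the $x\mathrel\varepsilon a$ its *entries*. Call all other objects *atoms*.

A *bisimulation* is a set $r$ of pairs such that, whenever $\langle s,t\rangle\mathrel\varepsilon r$, either $s=t$, or both are set codes and every entry of either is matched by $r$ with an entry of the other. Put $s\approx t$ if some bisimulation relates them. Collection, Union and Separation let us form converses, composites and set-indexed unions of bisimulations. Hence $\approx$ is an equivalence relation. It is the identity on atoms, and two set codes are equivalent exactly when their entries agree up to $\approx$.

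In the quotient by $\approx$, define $s\in t$ to mean that $s$ is equivalent to an entry of $t$. Extensionality for sets follows. Pairing, Union, Separation and Collection follow by forming the corresponding set in $\mathcal N$ and tagging it with $1$. For Power Set, take $b$ as in (1) for a given $a$. By Separation, every subset of $\langle1,a\rangle$ is equivalent to some $\langle1,y\rangle$ with $y\mathrel\varepsilon b$, and these codes can be collected into a set.

Define bisimulations between objects of $\mathcal N$ and set codes in the same way, matching $\varepsilon$-members on one side with entries on the other and omitting the clause $s=t$. By $\varepsilon$-induction and Collection, every object is bisimilar to a set code. Two objects are extensionally equal exactly when their codes are equivalent. If every entry of a set code is bisimilar to an object, then by Collection so is the code. Thus the model of ZF in (3) is isomorphic to a transitive class of our quotient that contains all its subsets. It follows that Infinity holds in the quotient, and that $\mathbb R$ cannot be well-ordered there.

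For PAx, let $\langle1,a\rangle$ be a set code, and let $p$ be the set of atoms $\langle0,x\rangle$ with $x\mathrel\varepsilon a$. The assignment $\langle0,x\rangle\mapsto x$ is a surjection from $p$ onto the given set. Consider a family of non-empty sets indexed by $p$. Collection in $\mathcal N$ gives a set of pairs $\langle u,z\rangle$ in which every $u\in p$ occurs and $z$ represents an element of the $u$th set. By (2), it includes a single-valued set of pairs with the same domain. Since $\approx$ is the identity on atoms, this defines a choice function in the quotient. So $p$ is projective.

Restrict the quotient to the atoms and the sets with well-founded transitive closure. This secures Foundation and preserves the other axioms. It also preserves PAx, because the covers are sets of atoms. Finally, the usual replacement of each atom by a set equal to its own singleton gives the assertion for ZF without Foundation. □

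## 5 Conclusion

Classical logic does not turn the presentation axiom into the axiom of choice in topos theory, in set theory with a class of atoms, or in set theory without Foundation. In topos theory the axiom has no consequences for higher-order arithmetic beyond the theorems of ZF + DC. We end with related work and the questions that remain.

*Non-extensional choice.* Krivine's models [12] are the closest earlier work. He uses non-extensional choice to prove DC in the extensional quotient. Theorem 3 is a short consequence of his construction, although we have not seen it stated. Theorems 1 and 2 are independent of that construction. They preserve the higher-order arithmetic of a given ground model, which is what Corollary 1 requires.

*Sizes.* The alternation in [6] between generating terms and forming quotients has analogues both in Lemma 3 and in the sequence (8). We use no theorem of that paper. The natural numbers suffice as sizes here, because our operations are finitary and each object of $\mathcal E$ appears at a finite stage. Infinitary constructions need richer notions of size [2, 7].

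*Generic expansions.* Section 3 uses ideas familiar from Fraïssé limits, from Winkler's generic Skolem functions [19], and from fusions of theories over a common reduct [13]. Lemma 4 is a homogeneity argument of the kind used by Solovay [18]. Pincus [14] used iterated symmetric constructions to add DC to models without choice. Roberts [16] used a union of toposes along logical functors to make WISC fail. The additional ingredient here is Proposition 1, which combines extensions indexed by the elements of the very structure being built.

*Pure sets.* We have not decided whether ZF + PAx proves AC. By Theorem 3, a proof would have to use Foundation and the absence of atoms. Our method meets two obstacles in producing a counterexample. A full extension has no new pure sets, so a copy of $Q$ would have to be added by further forcing. Also, Replacement would require continuing (8) through all the ordinals, keeping the earlier sets $P_\alpha$ projective at limit stages of uncountable cofinality.

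*Constructive versions.* Our proofs use excluded middle, and Proposition 2 uses least ordinals. We do not know whether PAx is conservative over DC for intuitionistic higher-order arithmetic.
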